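\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{pa}[equation]{}
\newtheorem{rem}[equation]{Remark}
\newcommand{\assumption}[1]{\begin{center}\fbox{\parbox{0.92\textwidth}{#1}}\end{center}}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
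\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\title{Unipotently Supported Character Sheaves of Classical Groups\\ and a Congruence Modulo 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bG$ be a connected reductive group in odd characteristic with connected centre, such that $\bG/Z(\bG)$ is simple of type $\tB$, $\tC$ or $\tD$, and let $F$ be a split Frobenius endomorphism. Taylor, following Lusztig, determined the scalars which relate the almost characters of $\bG^F$ to the character sheaves whose support contains a unipotent element. We give a short proof of this theorem. The cuspidal case is deduced from the ordinary Springer correspondence by a congruence modulo $4$, and the general case follows by positivity. The proof uses neither induction on the rank nor the values of generalised Green functions, and it works for every odd $q$.
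\end{abstract}

\section{Introduction}

\begin{pa}
We fix an odd prime $p$, a connected reductive group $\bG$ over $\overline{\mathbb{F}}_p$, and a Frobenius endomorphism $F$ which defines $\bG$ over $\mathbb{F}_q$. The class functions on $\bG^F$ have two distinguished orthonormal bases. One consists of the almost characters, which are explicit combinations of irreducible characters \cite{Lus84a}. The other consists of the characteristic functions $\chi_{A,\phi}$ of the $F$-stable character sheaves $A$, and it depends on isomorphisms $\phi : F^*A \to A$ \cite{Lus85}. When $Z(\bG)$ is connected, Shoji \cite{Sho95} showed that the two bases agree up to scalars. To obtain character values one must specify $\phi$ geometrically and then compute these scalars.
\end{pa}

\begin{pa}
For character sheaves whose support contains a unipotent element, Lusztig \cite{Lus86} did this for $\mathrm{SO}_{2n+1}$, and Taylor \cite{Tay13} extended his method to types $\tC$ and $\tD$. Shoji \cite{Sho97} found the scalars for the unipotent characters of classical groups, and later gave another approach through symmetric spaces \cite{Sho09}. Waldspurger \cite{Wal04} found them for symplectic and orthogonal groups when $p$ and $q$ are large. Our purpose is to give a short proof of the main theorem of \cite{Tay13}, in the following form. Let $\varepsilon \in \{\pm1\}$ satisfy $q \equiv \varepsilon \pmod 4$, and let $\rk\bG$ be the dimension of a maximal torus.
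\end{pa}

\begin{thm}\label{thm:main}
Suppose that $Z(\bG)$ is connected, that $\bG/Z(\bG)$ is simple of type $\tB_n$, $\tC_n$ or $\tD_n$, and that $F$ is split. Let $A$ be an $F$-stable character sheaf whose support contains a unipotent element, and let $r$ be the semisimple rank of a Levi subgroup from which $A$ is cuspidally induced. If $\phi_A : F^*A \to A$ is the canonical isomorphism of \ref{pa:phi}, then
\[
(-1)^{\rk\bG}\,\varepsilon^{r/2}\,\chi_{A,\phi_A}
\]
is the almost character of $\bG^F$ corresponding to $A$.
\end{thm}

\begin{pa}
The integer $r$ is even, and it is divisible by $4$ in types $\tB$ and $\tD$. So $\varepsilon^{r/2}=1$ under the hypotheses of \cite{Tay13}, which include $q\equiv 1 \pmod 4$ in type $\tC$. The statement given there, with the factor $(-1)^n$, is obtained by taking $\phi = (-1)^{\dim Z(\bG)}\phi_A$.

We treat all Lusztig series, isolated or not. For some sheaves, called \emph{twisted} in \ref{pa:twisted}, the definition of almost characters attaches to $A$ two functions $\pm R$ and does not distinguish between them; see \cite[\S16]{Tay13} and \cite[1.3]{Sho09}. For these sheaves the theorem says that the displayed function is one of the two.
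\end{pa}

\begin{pa}
The idea of finding the sign of a cuspidal sheaf from the integrality of a character value modulo $4$ is Lusztig's \cite[\S5]{Lus86}. In \cite{Lus86} and \cite{Tay13} it is the last step of an induction on the rank. One must first evaluate all the other sheaves of the family on the cuspidal class. This needs the generalised Springer correspondence with its rational structures, a Lagrangian subspace of the family, and a comparison of two labellings of character sheaves.

All of this can be bypassed. Let $\Gamma$ be the component group of the cuspidal class, an elementary abelian $2$-group, and let $u_a$ $(a\in\Gamma)$ represent the rational classes. If $\rho$ is integer valued on the $u_a$, put $\hat\rho(\psi) = \sum_a \psi(a)\rho(u_a)$ for $\psi\in\Irr(\Gamma)$. Then
\begin{equation}\label{eq:key}
\hat\rho(\psi\psi') - \hat\rho(\psi) - \hat\rho(\psi') + \hat\rho(1) = \sum_{a\in\Gamma}(\psi(a)-1)(\psi'(a)-1)\rho(u_a) \equiv 0 \pmod 4 .
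\end{equation}
So $\hat\rho$ is determined modulo $4$ by its values at $1$ and on a set of generators. The characters which occur in the ordinary Springer correspondence generate $\Irr(\Gamma)$, and on them $\hat\rho$ is computed by ordinary Green functions. This settles the cuspidal case (Sections \ref{sec:weyl} and \ref{sec:cusp}). The passage to induced sheaves, for which \cite{Tay13} invokes a lemma of Shoji (compare \cite[II, Lemma 3.7]{Sho95}), is done here by comparing two sums with positive coefficients (Section \ref{sec:induced}). Sections \ref{sec:conv} and \ref{sec:rational} define $\phi_A$ and recall the general theory that we use.
\end{pa}

\section{Conventions}\label{sec:conv}

\assumption{From now on $\bG$ and $F$ satisfy the hypotheses of Theorem \ref{thm:main}.}

\begin{pa}\label{pa:jordan}
Let $\bG^\star$ be the dual group, whose Frobenius endomorphism we also call $F$. Let $s\in\bG^{\star F}$ be semisimple. The group $\bC = C_{\bG^\star}(s)$ is connected. Lusztig's Jordan decomposition \cite[4.23]{Lus84a} gives an isometry $J_{\bG}$ from the span of the unipotent characters of $\bC^F$ onto the span of the series $\cE(\bG^F,s)$. It takes irreducible characters to irreducible characters, up to a common sign, and it takes $R_{\bT^\star}^{\bC}(1)$ to $R_{\bT}^{\bG}(s)$. The same holds for the $F$-stable Levi subgroups of $\bG$, whose centres are connected. We use two facts about these groups.
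\begin{itemize}
\item[(J1)] An irreducible character is determined by its multiplicities in the Deligne--Lusztig characters \cite[Proposition 6.3]{DM90}.
\item[(J2)] If $\bL$ is an $F$-stable Levi subgroup with $s\in\bL^\star$, and $\bC_{\bL} = \bC\cap\bL^\star$, then $R_{\bL}^{\bG}\circ J_{\bL} = J_{\bG}\circ R_{\bC_{\bL}}^{\bC}$; see \cite{FS89} and \cite[\S4.7]{GM20}.
\end{itemize}
\end{pa}

\begin{pa}\label{pa:symbols}
The unipotent characters of a split group of type $\tB$, $\tC$ or $\tD$ are labelled by symbols \cite[4.5, 4.6]{Lus84a}. A family consists of the symbols with a given multiset of entries, except that each degenerate character forms a family by itself. Let $Z$ be the set of entries which occur only once, the \emph{singles}. Let $V$ be the $\mathbb{F}_2$-space of even subsets of $Z$, taken modulo $Z$ if $|Z|$ is even, with the form $\langle x,y\rangle = |x\cap y| \bmod 2$. In the special symbol the singles alternate between the two rows. The family is $\{\rho_x \mid x\in V\}$, where the symbol of $\rho_x$ is obtained from the special one by moving the singles in $x$ to the other row. The almost characters are
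\begin{equation}\label{eq:fourier}
R_x = |V|^{-1/2}\sum_{y\in V}(-1)^{\langle x,y\rangle}\rho_y .
\end{equation}
In particular the special character $\rho_0$ has inner product $|V|^{-1/2}$ with every $R_x$ in its family.
\end{pa}

\begin{pa}\label{pa:almost}
The unipotent almost characters of $\bC^F$ are products, with one factor for each $F$-orbit of simple components. Their images under $J_{\bG}$ are the almost characters of $\bG^F$ \cite[4.24]{Lus84a}. We normalise them, as usual, to be rational combinations of irreducible characters. A label then determines an almost character up to sign. For a split component the sign is fixed by \eqref{eq:fourier}. For a label given by an $F$-stable character $E$ of a Weyl group $W$ it is fixed by the formula
\[
R_{\widetilde E} = |W|^{-1}\sum_{w\in W}\widetilde E(wF)R_{\bT_w}(1),
\]
where $\widetilde E$ always denotes the preferred extension \cite[17.2]{Lus85}, which is rational valued.

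Let $\widehat{\bG}_s$ be the series of character sheaves attached to $s$. Lusztig \cite[23.1]{Lus85} labelled its members, independently of $F$, so that the $F$-stable ones have the same labels as the almost characters. We write $R_A$ for the almost character with the label of $A$. For an isomorphism $\phi : F^*A\to A$ we put
\[
f_A = (-1)^{\rk\bG}\chi_{A,\phi}.
\]
We call $\phi$ \emph{normalised} if it acts at the generic rational points of $\supp A$, over every extension field, as in \cite[25.1]{Lus85}: that is, $q^{-(\dim\bG-\dim\supp A)/2}\phi$ induces maps of finite order on the stalks there.
\end{pa}

\begin{thm}[{Shoji, \cite[II, Theorem 3.2]{Sho95}}]\label{thm:shoji}
If $\phi$ is normalised then $f_A = \zeta_AR_A$, where $\zeta_A$ is an algebraic number of absolute value $1$. The same holds for any $F$-stable Levi subgroup of $\bG$ which is simple of classical type modulo its centre.
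\end{thm}

\section{Rational Structures}\label{sec:rational}

\begin{pa}\label{pa:data}
Let $A$ be as in Theorem \ref{thm:main}. It is a summand of a complex $K = \ind_{\bL}^{\bG}(A_0)$, where
\[
A_0 = \IC(\overline\Sigma,\sE\boxtimes\sL)[\dim\Sigma],\qquad \Sigma = \cO Z(\bL).
\]
Here $\sE$ is a cuspidal local system on a unipotent class $\cO$ of the Levi subgroup $\bL$, and $\sL$ is a tame local system on $Z(\bL)$. We may take $\bL$ and $A_0$ to be $F$-stable \cite[10.5]{Lus85}. Choose $s\in\bL^{\star F}$ with $A_0\in\widehat{\bL}_s$, and define $\bC$ and $\bC_{\bL}$ as in \ref{pa:jordan}.

Either $\bL$ is a torus, or $\bL/Z(\bL)$ is simple of the same type as $\bG$ and we are in one of the following cases for some $t\geqslant1$. See \cite[\S\S10--14]{Lus84b}, \cite[23.2]{Lus85} and \cite[3.7, 5.4]{Gec99}. The integer $N$ is the order of $\Gamma = C_{\bL}(u)/C_{\bL}(u)^\circ$ for $u\in\cO$. The pair $(k_1,k_2)$ is explained in \ref{pa:family}.
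\begin{center}
\begin{tabular}{cccccc}
\toprule
Type & $r$ & Jordan blocks of $\cO$ & Type of $\bC_{\bL}$ & $(k_1,k_2)$ & $N$\\
\midrule
$\tB$ & $2t(t+1)$ & $1,3,\dots,4t+1$ & $\tC_{t(t+1)}\times\tC_{t(t+1)}$ & $(2t+1,2t+1)$ & $2^{2t}$\\
$\tC$ & $2t(4t+1)$ & $2,4,\dots,8t$ & $\tD_{4t^2}\times\tB_{4t^2+2t}$ & $(4t,4t+1)$ & $2^{4t-1}$\\
$\tC$ & $2t(4t-1)$ & $2,4,\dots,8t-2$ & $\tD_{4t^2}\times\tB_{4t^2-2t}$ & $(4t,4t-1)$ & $2^{4t-2}$\\
$\tD$ & $8t^2$ & $1,3,\dots,8t-1$ & $\tD_{4t^2}\times\tD_{4t^2}$ & $(4t,4t)$ & $2^{4t-2}$\\
\bottomrule
\end{tabular}
\end{center}
The stabiliser $\cW$ of $\sL$ in $N_{\bG}(\bL)/\bL$ is identified with the Coxeter group $N_{\bC}(\bC_{\bL})/\bC_{\bL}$ \cite[I, 5.16]{Sho95}. Fix an $F$-stable Borel subgroup of $\bC$ and an $F$-stable maximal torus in it. Exactly one standard Levi subgroup of $\bC$ is conjugate to $\bC_{\bL}$, so that subgroup is $F$-stable. After twisting $(\bL,A_0)$ by an element of $\cW$ we may therefore assume that $\bC_{\bL}$ is standard. Then $F$ preserves a set of Coxeter generators of $\cW$, and this condition determines $(\bL,A_0)$ up to $\bG^F$-conjugacy.
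\end{pa}

\begin{pa}\label{pa:twisted}
Suppose $\bL$ is not a torus. Then $\bC$ has exactly two simple components which are not of type $\mathsf A$, and each contains one component of $\bC_{\bL}$. Let $\bC''$ be their product and let $\bC'$ be the product of the other components. Accordingly $\cW = W'\times W''$, where $W'$ is the Weyl group of $\bC'$ and $W''$ is a product of two, possibly trivial, Weyl groups of type $\tB$. The automorphism $F$ either is trivial on $W''$ or exchanges its two factors.

In the usual coordinates the roots of $\bC'$ have the form $\pm e_i\pm e_j$, and they involve none of the coordinates used by the roots of $\bL^\star$. Hence $W'$ is also the Weyl group of an $F$-stable semisimple subgroup $\bM'\leqslant\bG$ which centralises $[\bL,\bL]$, and $\bM = \bM'\bL$ is a Levi subgroup.

We say that $A$ and $A_0$ are \emph{twisted} if $F$ acts non-trivially on the Dynkin diagram of $\bC_{\bL}$. If they are not twisted, then $F$ acts trivially on the diagram of $\bC''$ and on $W''$, and \ref{pa:almost} fixes the sign of $R_A$. It also fixes the sign when $\bL$ is a torus.
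\end{pa}

\begin{pa}\label{pa:split}
For $u\in\cO$ let $\mathfrak B_u$ be the variety of Borel subgroups of $\bL$ containing $u$, and put $d = \dim\mathfrak B_u$. If $\bL/Z(\bL)$ is split, an element $u\in\cO^F$ is called \emph{split} when $F$ fixes every irreducible component of $\mathfrak B_u$. Such elements exist \cite{Sho83}, and they form one $\bL^F$-class, as we shall see again in \ref{pa:springer}. If $\bL/Z(\bL)$ has type ${}^2\tD$ we take the split elements of \cite[2.10]{Sho07}; in that case we use only that they are rational. We fix a split element $u\in\cO^F$.
\end{pa}

\begin{pa}\label{pa:phi}
We now define $\phi_A$. Let $\varphi : F^*A_0\to A_0$ be the isomorphism which acts as $q^{d+r/2}$ on the stalk of $\sE\boxtimes\sL$ at $u$. It induces an isomorphism $F^*K\to K$.

There is a canonical action of $\cW$ on $K$, which identifies $\operatorname{End}(K)$ with the group algebra of $\cW$; see \cite[Theorem 9.2]{Lus84b} and \cite[2.3, 2.4]{Lus86}. An element $v$ with representative $\dot v$ acts through an isomorphism $\theta_v : \sE\to(\ad\dot v)^*\sE$, together with the isomorphism for $\sL$ which is the identity at $1$. The map $\theta_v$ is normalised by the condition that, for trivial $\sL$, the element $v$ acts trivially on the lowest cohomology sheaf of $K$ at unipotent elements.

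Thus $K = \bigoplus_E E\otimes A_E$, where $E$ runs over $\Irr(\cW)$, and $A_E$ is $F$-stable exactly when $E$ is. For such $E$ let $\phi_{A_E}$ be the unique isomorphism for which $F^*K\to K$ restricts to $F\otimes\phi_{A_E}$ on $E\otimes A_E$, where $F$ acts on $E$ by the preferred extension. These isomorphisms are normalised, because $\dim\bG-\dim\supp A_E = 2d+r$. From now on $f_{A_0}$ and $f_{A_E}$ are formed using $\varphi$ and $\phi_{A_E}$.
\end{pa}

\begin{rem}
If $\bL$ is a torus, or a Levi complement of an $F$-stable parabolic subgroup, this is the isomorphism of \cite[\S7]{Tay13}. These are the cases which occur in the proof given there. For other $\bL$, the construction in \cite{Tay13} transports $\varphi$ from a standard Levi subgroup, and this agrees with our choice up to a sign. We use a split element of $\bL$ itself.
\end{rem}

For $v\in\cW$ let $(\bL_v,A_v)$ be the $F$-stable pair obtained by twisting $(\bL,A_0)$ by $v$. Composing $\varphi$ with $\theta_v$ gives an isomorphism $F^*A_v\to A_v$, which we use to form $f_{A_v}$.

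\begin{thm}[Lusztig, Shoji]\label{thm:induction}
For every $v\in\cW$ we have
\[
\sum_{E\in\Irr(\cW)^F}\widetilde E(vF)f_{A_E} = R_{\bL_v}^{\bG}(f_{A_v}).
\]
\end{thm}

This combines \cite[10.4, 10.6]{Lus85} with \cite[Proposition 9.2]{Lus90}. As $Z(\bG)$ is connected, it holds for all $q$ by \cite[Theorem 4.2]{Sho96}. When $\bL$ is not a torus we need it only for $v\in W'$, and there the twisting is harmless. (The general comparison of such normalisations is due to Bonnaf\'e \cite{Bon04}.)

\begin{lem}\label{lem:twist}
Suppose $\bL$ is not a torus and $v\in W'$. We may choose $\bL_v$ with $[\bL_v,\bL_v] = [\bL,\bL]$. Then $u$ is split in $\bL_v$, and $F^*A_v\to A_v$ acts as $q^{d+r/2}$ at $u$.
\end{lem}

\begin{proof}
Take $\dot v$, and the element which conjugates $\bL$ to $\bL_v$, inside $\bM'$. Both centralise $[\bL,\bL]$, so it suffices to show that $\theta_v$ is the identity of $\sE$. For this we may take $\sL$ trivial. Up to a central isogeny, $\ind_{\bL}^{\bM}(A_0)$ is the external product of the Grothendieck--Springer sheaf of $\bM'$ and a cuspidal sheaf. The identity of $\sE$ gives the usual action of $W'$ on the first factor. This action is trivial on $H^0$ of the Springer fibres, hence on the lowest cohomology sheaf of $\ind_{\bL}^{\bM}(A_0)$ over the unipotent variety. At a unipotent element, the lowest cohomology of $K = \ind_{\bM}^{\bG}\ind_{\bL}^{\bM}(A_0)$ is the space of global sections of a sheaf pulled back from that one. So the action is trivial there too, which is the condition defining $\theta_v$.
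\end{proof}

\section{Inducing the Cuspidal Family}\label{sec:weyl}

\assumption{In Sections \ref{sec:weyl} and \ref{sec:cusp} we assume that $\bL$ is not a torus. We write $W$ for the Weyl group of $\bL$ and $W(s)\leqslant W$ for that of $\bC_{\bL}$.}

\begin{pa}\label{pa:LR}
Let $W_m$ be the Weyl group of type $\tB_m$. We record a bipartition $(\alpha,\beta)$ as the sequence $\lambda = (\alpha_1,\beta_1,\alpha_2,\beta_2,\dots)$. So a bipartition is a finitely supported integer sequence with $\lambda_i\geqslant\lambda_{i+2}$ for all $i$. Let $\chi_\lambda$ be the corresponding character of $W_m$, where $\chi_{(m,0,\dots)}$ is trivial. By \cite[Lemmas 6.1.2 and 6.1.3]{GP00}, the character $\Ind_{W_a\times W_b}^{W_{a+b}}(\chi_\mu\boxtimes\chi_\nu)$ contains $\chi_{\mu+\nu}$ exactly once, and each of its constituents $\chi_\lambda$ satisfies
\begin{equation}\label{eq:dom}
\sum_{i\in I}\lambda_i\leqslant\sum_{i\in I}(\mu_i+\nu_i)
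\end{equation}
whenever $I$ is the union of an initial segment of the odd positive integers and an initial segment of the even ones.
\end{pa}

\begin{pa}\label{pa:family}
For $k\geqslant3$ put $j = \lfloor k/2\rfloor$ and
\begin{align*}
\delta^k &= \begin{cases}(0,0,1,1,2,2,\dots) & k\text{ even},\\ (0,1,1,2,2,3,\dots) & k\text{ odd},\end{cases}\\
z^k &= (j,\,j-1,\,\dots,\,j-k+1,\ j-k,\,j-k,\ j-k-1,\,j-k-1,\,\dots).
\end{align*}
Up to a shift, the odd and even terms of $\mu-\delta^k$ are the two rows of the symbol of $\mu$, of defect $0$ or $1$ according to the parity of $k$. Let $\cS_k$ be the set of bipartitions $\mu$ such that $\mu-\delta^k$ is a rearrangement of $z^k$. Their symbols have $k$ consecutive singles. For $k$ odd, the $\chi_\mu$ with $\mu\in\cS_k$ form the cuspidal family of $W_{j(j+1)}$. For $k$ even, they are the extensions to $W_{j^2}$ of the characters in the cuspidal family of type $\tD_{j^2}$ \cite[8.1]{Lus84a}.

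Let $\cF\subseteq\Irr(W(s))$ be the product of the cuspidal families of the two components. These have $k_1$ and $k_2$ singles, with $(k_1,k_2)$ as in the table. By \ref{pa:symbols} the corresponding family of unipotent characters, in the split case, has $N^2$ members. We abbreviate
\[
\delta' = \delta^{k_1},\quad \delta'' = \delta^{k_2},\quad z' = z^{k_1},\quad z'' = z^{k_2},\qquad \delta = \delta'+\delta'',\quad y = z'+z''.
\]
\end{pa}

\begin{pa}\label{pa:springer}
We recall the Springer correspondence for $\bL$, in the form where the trivial character belongs to the regular class; see \cite[\S\S11--13]{Lus84b} and \cite[\S4]{Lus86}. Let $\lambda$ be a bipartition of $r$. Put $X = \lambda-\delta$ and let $X^\downarrow$ be its decreasing rearrangement. Up to a shift, the odd and even terms of $X$ are the rows of the symbol which describes the correspondence. The constituents of $\chi_\lambda|_W$ belong to classes whose Springer fibres have dimension
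\begin{equation}\label{eq:dim}
d(\lambda) = \sum_{i\geqslant1}(i-1)(X_i^\downarrow+\delta_i) = \sum_{m\geqslant1}\Bigl(r-\sum_{i\leqslant m}(X_i^\downarrow+\delta_i)\Bigr).
\end{equation}
Let $k = \min(k_1,k_2)$, the number of Jordan blocks of $\cO$. In types $\tB$, $\tC$ and $\tD$ respectively, the non-zero terms of $y+\delta$ are
\[
(2t,2t,2t-2,2t-2,\dots,2,2),\qquad (k,k-1,\dots,1),\qquad (4t,4t-2,4t-2,\dots,2,2).
\]
This is the bipartition attached to $\cO$ and the trivial local system. Hence $\chi_\lambda$ belongs to $\cO$ if and only if $X^\downarrow = y$.

The group $\Gamma$ is $\{\pm1\}^k/\{\pm1\}$ in types $\tB$ and $\tC$. In type $\tD$ it is the subgroup of this given by $x_1\cdots x_k = 1$. Here there is one coordinate for each Jordan block, in decreasing order of size. The terms $y_1,\dots,y_{k+1}$ decrease in steps of $2$. So for $1\leqslant i<k$ we may exchange $y_i$ and $y_{i+1}$ in $y$ and again obtain a sequence $\lambda-\delta$ with $\lambda$ a bipartition. It corresponds to the character $x\mapsto x_ix_{i+1}$ of $\Gamma$. Let $\Psi\subseteq\Irr(\Gamma)$ be the set of characters which occur in the Springer correspondence. We conclude that
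\begin{equation}\label{eq:generate}
\Psi\text{ contains }1\text{ and generates }\Irr(\Gamma).
\end{equation}
Equivalently, $\Gamma$ permutes the components of $\mathfrak B_u$ faithfully, which is why the split class is unique.
\end{pa}

The next result is a very special case of the estimates for induced characters in \cite[\S4]{Lus86} and \cite{Aub03}. It is all that we need, and it has a direct proof.

\begin{prop}\label{prop:weyl}
Let $\Xi = \Ind_{W(s)}^W\bigl(\sum_{E\in\cF}E\bigr)$. Every irreducible character of $W$ belonging to $\cO$ occurs exactly once in $\Xi$, and no constituent of $\Xi$ belongs to a class of larger dimension.
\end{prop}

\begin{proof}
By \ref{pa:family} and transitivity of induction,
\[
\Ind_W^{W_r}\Xi = \sum_{\mu\in\cS_{k_1},\ \nu\in\cS_{k_2}}\Ind(\chi_\mu\boxtimes\chi_\nu).
\]
By Frobenius reciprocity it suffices to show that every constituent $\chi_\lambda$ of this sum has $d(\lambda)\geqslant d$, and that $\chi_\lambda$ occurs exactly once when $X^\downarrow = y$. (In type $\tD$ such a $\chi_\lambda$ is irreducible on $W$, because $y_1>y_2$.)

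Given $\lambda$, choose a permutation $\sigma$ of the positive integers, with finite support, such that $X_{\sigma(i)} = X_i^\downarrow$. As $X_i\geqslant X_{i+2}+2$, each set $\{\sigma(1),\dots,\sigma(m)\}$ is of the kind allowed in \eqref{eq:dom}. So if $\chi_\lambda$ occurs in the term indexed by $(\mu,\nu)$, then for all $m$
\[
\sum_{i\leqslant m}X_i^\downarrow\leqslant\sum_{i\leqslant m}(\mu-\delta')_{\sigma(i)}+\sum_{i\leqslant m}(\nu-\delta'')_{\sigma(i)}\leqslant\sum_{i\leqslant m}z_i'+\sum_{i\leqslant m}z_i'' = \sum_{i\leqslant m}y_i .
\]
By \eqref{eq:dim} this gives $d(\lambda)\geqslant d$. If $X^\downarrow = y$ then equality holds throughout, so
\begin{equation}\label{eq:munu}
(\mu-\delta')_{\sigma(i)} = z_i',\qquad (\nu-\delta'')_{\sigma(i)} = z_i''\qquad\text{for all }i.
\end{equation}
Thus $\lambda$ determines $(\mu,\nu)$, and $\lambda = \mu+\nu$. Hence $\chi_\lambda$ occurs at most once.

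Conversely, suppose $X^\downarrow = y$ and define $\mu$ and $\nu$ by \eqref{eq:munu}. They are finitely supported and have sum $\lambda$, so we need only check that they are bipartitions. Write $i = \sigma(a)$ and $i+2 = \sigma(b)$. Then $y_a\geqslant y_b+2$, so $a<b$ and $z_a'\geqslant z_b'$. Equality would force $b = a+1$ and $y_a-y_b = z_a''-z_{a+1}''\leqslant1$, which is false. So $z_a'\geqslant z_b'+1$, and this says that $\mu_i\geqslant\mu_{i+2}$. The same argument applies to $\nu$.
\end{proof}

\section{Evaluating Characters on the Cuspidal Class}\label{sec:cusp}

This section takes place inside $\bL$. It applies to any $F$-stable pair $(\bL,A_0)$ as in the table, with $\varphi$ defined by a split element as in \ref{pa:phi}. We begin with a standard fact, whose proof also appears in \cite[\S17]{Tay13}.

\begin{lem}\label{lem:integer}
Every $\rho\in\Irr(\bL^F)$ takes integer values on unipotent elements.
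\end{lem}

\begin{proof}
A Galois automorphism which fixes all roots of unity of order prime to $p$ fixes every Deligne--Lusztig character, by the character formula and the rationality of Green functions. So it fixes $\rho$, by (J1). The values of $\rho$ on $p$-elements are therefore algebraic integers which lie in two cyclotomic fields of coprime conductors.
\end{proof}

\begin{pa}\label{pa:values}
As $F$ acts trivially on $\Gamma$, the $\bL^F$-classes in $\cO^F$ have representatives $u_a$ $(a\in\Gamma)$ with $u_1 = u$. For a class function $f$ and $\psi\in\Irr(\Gamma)$ put $\hat f(\psi) = \sum_a\psi(a)f(u_a)$. The class $\cO$ is distinguished, so
\[
|C_{\bL^F}(u_a)| = N\,|Z(\bL)^F|\,q^{2d+r}
\]
for every $a$. In particular $\hat f(\psi)$ is a constant multiple of $\langle f,Y_\psi\rangle$, where $Y_\psi$ is the class function supported on $\cO^F$ with $Y_\psi(u_a) = \psi(a)$.

Let $\psi_0\in\Irr(\Gamma)$ correspond to $\sE$, and let $\omega$ be the character of $Z(\bL)^F$ defined by $\sL$. The sheaf $A_0$ is clean \cite[23.1]{Lus85} and $\dim\Sigma\equiv\rk\bL\pmod2$. So $f_{A_0}$ is supported on $\Sigma^F$, and
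\[
f_{A_0}(zu_a) = q^{d+r/2}\,\omega(z)\,\psi_0(a)\qquad(z\in Z(\bL)^F,\ a\in\Gamma).
\]
The members of $\cE(\bL^F,s)$ have a common central character. It must be $\omega$, since $f_{A_0}$ lies in their span by Theorem \ref{thm:shoji}. Therefore, for $\rho$ in this span,
\begin{equation}\label{eq:inner}
\langle\rho,f_{A_0}\rangle = N^{-1}q^{-d-r/2}\,\hat\rho(\psi_0).
\end{equation}
\end{pa}

\begin{pa}\label{pa:green}
Suppose $A_0$ is not twisted. The roots of $\bC_{\bL}$ span the same space as those of $\bL^\star$, so $F$ acts trivially on $W$ and $\bL/Z(\bL)$ is split. For $E\in\Irr(W)$ put $Q_E = |W|^{-1}\sum_wE(w)Q_{\bT_w}$, where the $Q_{\bT_w}$ are the Green functions of $\bL$. We use the following properties of ordinary Green functions; see \cite[\S5]{Sho87} and \cite[24.2--24.4]{Lus85}. They hold for all $q$ by \cite[II, Theorem 5.5]{Sho95}.
\begin{itemize}
\item[(G1)] If $E$ corresponds to $(\cO',\psi)$ then $Q_E$ vanishes outside the closure of $\cO'$. If $\cO' = \cO$ then $Q_E(u_a) = q^d\psi(a)$, because $u$ is split.
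\item[(G2)] If $\psi\in\Psi$ then $Y_\psi$ is a linear combination of the $Q_E$. Hence it is uniform, that is, a linear combination of Deligne--Lusztig characters.
\end{itemize}
\end{pa}

\begin{prop}\label{prop:cusp}
We have $f_{A_0} = \pm R_{A_0}$. If $A_0$ is not twisted then $f_{A_0} = \varepsilon^{r/2}R_{A_0}$.
\end{prop}

\begin{proof}
Write $f_{A_0} = \zeta R_{A_0}$ as in Theorem \ref{thm:shoji}. By Lemma \ref{lem:integer} and \eqref{eq:inner}, $f_{A_0}$ is a rational combination of irreducible characters. So is $R_{A_0}$. Hence $\zeta$ is rational, and $\zeta = \pm1$.

Now suppose $A_0$ is not twisted. Let $\rho$ be the image under $J_{\bL}$ of the special unipotent character attached to $\cF$. By \eqref{eq:fourier}, $\rho$ has inner product $N^{-1}$ with every almost character in its family, and inner product $0$ with all others. So its uniform projection is
\[
\rho_{\mathrm{un}} = N^{-1}\sum_{E\in\cF}|W(s)|^{-1}\sum_{w\in W(s)}E(w)R_{\bT_w}^{\bL}(s).
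\]
On unipotent elements this equals $N^{-1}\sum_{E\in\Irr(W)}\langle\Xi,E\rangle Q_E$. By Proposition \ref{prop:weyl} and (G1),
\[
\rho_{\mathrm{un}}(u_a) = N^{-1}q^d\sum_{\psi\in\Psi}\psi(a).
\]
Since $|\Gamma| = N$, we deduce from (G2) that
\[
\hat\rho(\psi) = \hat\rho_{\mathrm{un}}(\psi) = q^d\qquad\text{for all }\psi\in\Psi .
\]
By Lemma \ref{lem:integer} the congruence \eqref{eq:key} applies to $\rho$. It shows that the characters $\psi$ with $\hat\rho(\psi)\equiv q^d\pmod4$ form a subgroup of $\Irr(\Gamma)$. This subgroup contains $\Psi$, so it is the whole group by \eqref{eq:generate}. In particular
\[
\hat\rho(\psi_0)\equiv q^d\pmod4 .
\]
Thus $\hat\rho(\psi_0)\neq0$. By \eqref{eq:inner} the inner product $\langle\rho,R_{A_0}\rangle$ is non-zero, so it equals $N^{-1}$. Now \eqref{eq:inner} reads $\hat\rho(\psi_0) = \zeta q^{d+r/2}$. Hence $\zeta q^{r/2}\equiv1\pmod4$, which means that $\zeta = \varepsilon^{r/2}$.
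\end{proof}

\begin{rem}
The smallest case is $\bL = \mathrm{SO}_9$, with Jordan blocks $1,3,5$. Here $d = 2$, $N = 4$ and $|\Psi| = 3$. The proof gives $\rho(u) = q^2(3+\zeta q^2)/4$, and this is an integer only for $\zeta = 1$.
\end{rem}

\section{Lusztig's Conjecture for the Induced Sheaves}\label{sec:induced}

The following lemma is the simplest case of an identity of Asai \cite{Asa84}; see \cite[\S3]{LTT23} for a proof of the general statement. We prove the case that we need.

\begin{lem}\label{lem:positive}
Let $\bH$ be split and simple of type $\tB_m$ or $\tC_m$ $(m\geqslant3)$, or of type $\tD_m$ $(m\geqslant5)$. Let $\bH_1$ be the standard Levi subgroup of the same type and of semisimple rank $m-1$. Then $R_{\bH_1}^{\bH}$ takes each unipotent almost character to a combination of almost characters with non-negative coefficients.
\end{lem}

\begin{proof}
Write all symbols with the same large number of entries. By the Harish-Chandra branching rule \cite[\S4.6]{GM20}, $R_{\bH_1}^{\bH}$ takes a unipotent character to the sum of those whose symbols are obtained by increasing one entry by $1$. Let $B$ be a non-zero block of this map, from a family with data $(Z_1,V_1)$ to a family with data $(Z,V)$, in the notation of \ref{pa:symbols}. It suffices to show that $B$ has the same matrix on almost characters as on irreducible characters.

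The two multisets of entries differ by replacing some $i$ with $i+1$. If $Z_1$ or $Z$ is empty then both families have one member and there is nothing to prove. Otherwise we distinguish cases by the multiplicities of $i$ and $i+1$ in the first multiset. Put $P = \{i,i+1\}$.
\begin{itemize}
\item Multiplicities $(1,0)$ or $(2,1)$. The increasing bijection $Z_1\to Z$ identifies $V_1$ with $V$, and $B$ is the identity.
\item Multiplicities $(2,0)$. Here $Z = Z_1\sqcup P$, so $V_1 = P^\perp/\langle P\rangle$ and $|V| = 4|V_1|$. We have $B\rho_x = \rho_x+\rho_{x+P}$. By \eqref{eq:fourier},
\[
BR_x = |V_1|^{-1/2}\sum_{y\in P^\perp}(-1)^{\langle x,y\rangle}\rho_y = R_x+R_{x+P}.
\]
\item Multiplicities $(1,1)$. Here $Z_1 = Z\sqcup P$, and $i$ can be increased exactly when $i$ and $i+1$ lie in different rows. So $B$ is the transpose of a map of the previous kind. The claim follows because the matrices \eqref{eq:fourier} are symmetric. \qedhere
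\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $A = A_E$. Suppose first that $\bL$ is a torus, so that $r = 0$ and $\cW$ is the Weyl group of $\bC$. The right side in Theorem \ref{thm:induction} is then $R_{\bL_v}^{\bG}(s)$. By the orthogonality relations on the coset $\cW F$,
\[
f_A = |\cW|^{-1}\sum_{v\in\cW}\widetilde E(vF)R_{\bL_v}^{\bG}(s) = J_{\bG}(R_{\widetilde E}).
\]
This is an almost character, with the normalisation of \ref{pa:almost}, so it is $R_A$ by Theorem \ref{thm:shoji}.

Now suppose that $\bL$ is not a torus. Let $E'\in\Irr(W')^F$ be the first factor of $E$. Multiply the identity of Theorem \ref{thm:induction} by $|W'|^{-1}\widetilde E'(vF)$ and sum over $v\in W'$. This gives
\begin{equation}\label{eq:final}
\sum_{E''\in\Irr(W'')^F}\widetilde E''(F)\,f_{A_{E'\boxtimes E''}} = |W'|^{-1}\sum_{v\in W'}\widetilde E'(vF)\,R_{\bL_v}^{\bG}(f_{A_v}).
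\end{equation}
Each coefficient $\widetilde E''(F)$ is a non-zero integer. Indeed it is $\dim E''$ if $F$ acts trivially on $W''$, and it is $\pm\dim E_1$ if $F$ exchanges the two factors and $E'' = E_1\boxtimes E_1$. By Theorem \ref{thm:shoji}, the functions on the left are multiples of distinct almost characters, by scalars of absolute value $1$.

By Lemma \ref{lem:twist}, Proposition \ref{prop:cusp} applies to every $f_{A_v}$ with $v\in W'$. So the right side of \eqref{eq:final} is a rational combination of irreducible characters. Taking its inner product with $R_A$ shows that $\zeta_A$ is rational, so $f_A = \pm R_A$. This proves the theorem when $A$ is twisted.

Suppose finally that $A$ is not twisted. The sheaves $A_v$ all have the same label $x_0$, and Proposition \ref{prop:cusp} gives $f_{A_v} = \varepsilon^{r/2}J_{\bL_v}(R_{x_0})$. Up to a central torus, $\bC_{\bL_v}$ is the product of a maximal torus of $\bC'$ of type $v$ and a standard Levi subgroup $\bC_0''$ of $\bC''$ which does not depend on $v$. By (J2), the right side of \eqref{eq:final} is therefore
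\[
\varepsilon^{r/2}J_{\bG}\bigl(R_{\widetilde E'}\otimes R_{\bC_0''}^{\bC''}(R_{x_0})\bigr) = \varepsilon^{r/2}\sum_x m_x\,J_{\bG}(R_{\widetilde E'}\otimes R_x).
\]
Here $m_x\geqslant0$, by repeated use of Lemma \ref{lem:positive} in the two components of $\bC''$. The functions $J_{\bG}(R_{\widetilde E'}\otimes R_x)$ are almost characters, normalised as in \ref{pa:almost}. The coefficients on the left of \eqref{eq:final} are now the positive integers $\dim E''$. Comparing the coefficients of $R_A$ on the two sides shows that $\varepsilon^{r/2}\zeta_A>0$. Hence $\zeta_A = \varepsilon^{r/2}$, as required.
\end{proof}

\end{document}
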